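# Unconditional Tight Bounds for Algebraic Algorithms Counting Generalized Dominating Sets in Bounded-Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

For every non-trivial pair $(\sigma,\rho)$ of finite or cofinite sets, Focke et al. found a constant $c_{\sigma,\rho}$ such that $(\sigma,\rho)$-sets can be counted in time $c_{\sigma,\rho}^{\mathrm{tw}}\cdot n^{O(1)}$. They proved this base optimal assuming #SETH. The subexponential algorithms for satisfiability announced in October 2026 refute that assumption. They escape dynamic programming by writing the answer as a signed sum of many terms, which are evaluated along different decompositions.

We prove, with no complexity assumption, that $c_{\sigma,\rho}$ remains optimal in an algebraic model that contains both techniques. An algorithm in this model may run dynamic programs along arbitrary trees, use cancellations over any field, perform joins for free, add up the results, and nest these operations to depth $o(\log n/\log\log n)$. On bounded-degree graphs, such algorithms reach $2^{o(n)}$. In contrast, we construct graphs of pathwidth $k$ on which each of them needs a table of size $(c_{\sigma,\rho}-\varepsilon)^k$ or a sum of $2^{k^2}$ terms. For constant depth, these graphs have $k^{O(1)}$ vertices.

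The bound extends to the decision version for finite sets and for problems such as Dominating Set. The same argument proves that the Primal Pathwidth SETH holds in this model.

## 1 Introduction

Many hard problems can be solved in time $c^{\mathrm{tw}}\cdot n^{O(1)}$ by dynamic programming on a tree decomposition of width $\mathrm{tw}$. Lokshtanov, Marx, and Saurabh [16] showed how to identify the best base $c$ using the Strong Exponential Time Hypothesis (SETH). Their approach has since led to classifications of whole families of problems.

One such family is due to Telle [22]. Let $\sigma,\rho\subseteq\mathbb N=\{0,1,\dots\}$. A vertex set $S$ is a *$(\sigma,\rho)$-set* if $|N(v)\cap S|$ lies in $\sigma$ for $v\in S$ and in $\rho$ for $v\notin S$. Examples include

- independent sets ($\sigma=\{0\}$, $\rho=\mathbb N$),
- dominating sets ($\sigma=\mathbb N$, $\rho=\mathbb N\setminus\{0\}$), and
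- perfect codes ($\sigma=\{0\}$, $\rho=\{1\}$).

Throughout, $\sigma$ and $\rho$ are non-empty and finite or cofinite. The pair is *non-trivial* if $\rho\ne\{0\}$ and $(\sigma,\rho)\neq(\mathbb N,\mathbb N)$. Put $s_{\rm top}=\max\sigma$ for finite $\sigma$ and $s_{\rm top}=1+\max(\mathbb Z\setminus\sigma)$ otherwise, and define $r_{\rm top}$ from $\rho$ in the same way. The pair is *$m$-structured* if each of the two sets lies in one residue class modulo $m$.

**Definition 1.1 ([8]).** The constant $c_{\sigma,\rho}$ equals

- $s_{\rm top}+r_{\rm top}+2$ if the pair is $m$-structured for no $m\ge2$,
- $s_{\rm top}+2$ if it is $m$-structured for $m=2$ but for no larger $m$, and $s_{\rm top}=r_{\rm top}$ is even, and
- $\max\{s_{\rm top},r_{\rm top}\}+1$ in all other cases.

Improving on van Rooij [23], Focke, Marx, Mc Inerney, Neuen, Sankar, Schepper, and Wellnitz proved the following.

**Theorem 1.2 ([8, 9]).** *Given a tree decomposition of width $\mathrm{tw}$, the $(\sigma,\rho)$-sets of a graph can be counted in time $c_{\sigma,\rho}^{\mathrm{tw}}\cdot n^{O(1)}$. For non-trivial pairs, no smaller base is possible unless the counting version #SETH of SETH fails.*

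The second half of this theorem has lost its premise. Two recent manuscripts [4, 18] count the solutions of fixed-width CNF formulas in time $2^{o(n)}$. Some of the lower bounds have also been derived from Lampis's Primal Pathwidth SETH [11, 15], which those algorithms do not refute. This hypothesis, however, is itself the assertion that dynamic programming is optimal for one particular problem.

Can the new technique beat the base $c_{\sigma,\rho}$ on all graphs? We show that it cannot, even when it is combined with dynamic programming recursively. Fix a field $\mathbb K$ and consider the polynomial

$$P_G=\sum_{S\text{ a }(\sigma,\rho)\text{-set of }G}\ \prod_{v\in S}x_v .$$

The algorithm of Theorem 1.2 evaluates $P_G$ with all variables set to a common indeterminate, and its recurrences are valid for arbitrary $x_v$. We study the following way of computing such polynomials.

**Definition 1.3 (programs).** A *gate of width $W$* over a set $V$ of variables consists of a rooted binary tree, a partition of $V$ into possibly empty parts indexed by the leaves, and a list of at most $W$ polynomials at each node.

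- The polynomials at a leaf use only the variables of its part. They are the *inputs*.
- Each polynomial at an inner node is a linear combination of products $f_1f_2$, where $f_1$ and $f_2$ come from the lists of its two children.
- One polynomial at the root is the *output*.

A *$(W,F,0)$-program* over $V$ requires $|V|\le1$ and computes any polynomial of degree at most one. For $d\ge1$, a *$(W,F,d)$-program* over $V$ computes the sum of the outputs of at most $F$ gates of width $W$ over $V$. Each input of these gates is computed by a $(W,F,d-1)$-program over its part.

We call $W$, $F$, and $d$ the *width*, *fan-in*, and *depth*. A gate is a dynamic program with tables of size $W$. Its tree need not be related to the graph, and different gates may use different trees. The linear combinations cost nothing, so the model allows every fast convolution algorithm and every change of basis. It contains both the old technique and the new one.

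**Proposition 1.4.**

1. *If $G$ has treewidth $k$, then $P_G$ has an $(O(c_{\sigma,\rho}^k),1,1)$-program.*
2. *Let $\mathbb K=\mathbb Q$, and fix $\Delta$ and $\varepsilon>0$. If $G$ has $n$ vertices and maximum degree $\Delta$, and $n$ is large enough, then $P_G$ has a $(2^{\varepsilon n},2^{\varepsilon n},1)$-program.*

The two parts restate the algorithms of [8] and [18], and we claim no novelty for them. Bounded-degree expanders have treewidth $\Omega(n)$, so programs do beat $c_{\sigma,\rho}^k$ on some graphs with $O(k)$ vertices. Our main result is that this advantage disappears on polynomially longer graphs.

Two polynomials have the *same support* if they contain the same monomials. A set is *simple cofinite* if it has the form $\{t,t+1,\dots\}$.

**Theorem 1.5.** *Fix a field, a non-trivial pair $(\sigma,\rho)$, and $0<\varepsilon<1$. For all sufficiently large $k$ and all $N\ge2$, there is a graph $G$ of pathwidth at most $k$, with between $N$ and $O(kN)$ vertices, that has the following property. If $1\le d\le k$ and $N\ge k^{10d}$, then every $(W,F,d)$-program for $P_G$ satisfies*

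$$W>(c_{\sigma,\rho}-\varepsilon)^k\qquad\text{or}\qquad F\ge2^{N^{1/d}/k^8}\ge2^{k^2}.$$

*Suppose in addition that each of $\sigma,\rho$ is finite or simple cofinite, and that $\sigma$ is finite or $\rho\ne\mathbb N$. Then the same holds for every polynomial with the same support as $P_G$.*

The second statement concerns algebraic algorithms for decision and optimization. These may give each solution any non-zero coefficient, as happens when isolating weights are used. The statement covers all non-trivial finite pairs, as well as Independent Set, Dominating Set, and Total Dominating Set.

**Corollary 1.6.** *For non-trivial pairs, no family of programs computes $P_G$ on all $n$-vertex graphs of pathwidth $k$ with width $(c_{\sigma,\rho}-\varepsilon)^k n^{O(1)}$, fan-in $2^{O(k)}n^{O(1)}$, and depth $o(\log n/\log\log n)$.*

Thus $c_{\sigma,\rho}$ is exactly the optimal base in this model. The core of the proof does not depend on the problem, and it also yields the analogue of the Primal Pathwidth SETH.

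**Theorem 1.7.** *For all sufficiently large $k$ and all $N\ge 2$, there is a 3-CNF formula with $O(kN)$ variables and primal pathwidth at most $k$ that has the following property. Let $f$ be any polynomial whose monomials correspond to its satisfying assignments. If $1\le d\le k$ and $N\ge k^{10d}$, then every $(W,F,d)$-program for $f$ has $W\ge2^{k-O(1)}$ or $F\ge2^{N^{1/d}/k^8}$.*

These results concern a restricted model, and they do not prove the Primal Pathwidth SETH itself. Programs are multilinear and must be correct for all vertex weights. They do not capture Gaussian elimination, which the representative-set algorithm of [8] uses.

The closest unconditional results fall into three groups.

- Bounds for pure dynamic programming [12, 13] forbid subtraction, on which both fast convolution and the new algorithms rely.
- Bounds for a single branching program [17] or tensor network [1] allow subtraction but only one decomposition.
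- Algebraic complexity offers bounds for multilinear formulas [19], small-depth multilinear circuits [21], circuits with few parse trees [14], and sums of ordered branching programs [2].

We use the method of the third group, namely the rank of a coefficient matrix under a random partition of the variables. As in [7], the partition is tailored to a polynomial that has a small branching program. The new difficulty is that our hard polynomial has a single gate whose width is only slightly larger than the width we exclude. Even a polynomial loss in the width would change the base. To our knowledge, no earlier result determines the base in a model with cancellations and many decompositions.

### 1.1 Organization of this Article

Section 2 outlines the ideas, and Section 3 fixes notation. Section 4 proves the problem-independent lower bound. Section 5 constructs the graphs and proves Theorems 1.5 and 1.7 and Corollary 1.6. Section 6 proves the second part of Proposition 1.4.

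## 2 Technical Overview

### 2.1 Many Decompositions

Think of a machine with about $\kappa$ bits of memory that scans a list of *data variables*. At a position marked $+$ or $-$, it either stores the current bit or compares it with a stored bit of the opposite mark. It can do so whenever the running sum of the marks stays within about $\pm\kappa$. The resulting coefficient matrix, with the $+$ variables as rows and the $-$ variables as columns, has full rank.

We show that a narrower program cannot have full rank for all such markings. First, every program is a sum of relatively few terms, each of which contains many large disjoint *pieces*. Each piece is attached to the rest by at most two tables. Detaching a piece costs a factor $W^2$ in rank, and it saves a factor $2^{|a|}$ if its marks sum to $a$. We therefore want many pieces with $|a|\ge2\kappa$, which is about the largest value an interval can have.

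The pieces are arbitrary sets, so we use two kinds of randomness. The running sum stays near $+\kappa$ or $-\kappa$, and jumps between these levels at rare random times. A piece that resembles a union of a few intervals contains an odd number of jumps with constant probability. Between the jumps we add small local noise, and a scattered piece collects enough of it. Both arguments reach the threshold $2\kappa$ exactly.

### 2.2 Generalized Dominating Sets

It remains to implement the machine with $\log_2c_{\sigma,\rho}-o(1)$ bits of memory per vertex of a separator. Following [5, 9], we first allow arbitrary relations on the selected vertices and then remove them. Vertex weights make the removal short.

We also need graphs that realize prescribed states on a separator, a role played by the managers of [9]. In [8], a bilinear congruence is shown to be necessary for this. We prove a converse up to a parity condition, which handles all cases of Definition 1.1 at once.

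## 3 Preliminaries

### 3.1 Basics

We write $[n]=\{1,\dots,n\}$. The polynomials computed by programs are multilinear.

Let $f\in\mathbb K[V]$, and let $y_1,\dots,y_N\in V$ be distinct data variables. A *pattern* is a vector $\xi\in\{-1,0,1\}^N$ with sum zero. It defines two sets $Y^\pm=\{y_i:\xi_i=\pm1\}$ of a common size $\nu(\xi)$. For $A\subseteq V$, put $\xi(A)=\sum_{y_i\in A}\xi_i$.

The matrix $M_\xi(f)$ has a row for each subset of $Y^+$ and a column for each subset of $Y^-$. Its entry is the coefficient of the corresponding monomial, viewed as a polynomial in the remaining variables. Ranks are taken over the field of rational functions in those variables.

**Definition 3.1 (capacity).** The polynomial $f$ has *capacity* $K$ on $y_1,\dots,y_N$ if $M_\xi(f)$ is invertible for every pattern whose prefix sums all lie in $[-K,K]$.

Capacity passes to sublists, since patterns can be extended by zeros.

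A *reward function* is a map $\omega\colon V\to\mathbb Z$. The *initial form* $\mathrm{in}_\omega f$ keeps those terms of $f$ whose variables have the largest total reward.

**Fact 3.2.**

1. *If $f_1\in\mathbb K[A]$ and $f_2\in\mathbb K[V\setminus A]$, then $\operatorname{rank}M_\xi(f_1f_2)\le2^{\nu(\xi)-|\xi(A)|}$.*
2. *The rank of $M_\xi(f)$ does not increase if we take an initial form, or if we substitute elements of an extension field for variables outside $Y^+\cup Y^-$.*

*Proof.* The matrix of $f_1f_2$ is a Kronecker product. If $\xi(A)\ge0$, its rank is at most $2^{|Y^-\cap A|}\cdot2^{|Y^+\setminus A|}=2^{\nu(\xi)-\xi(A)}$. The other case is symmetric.

A substitution cannot make a zero minor non-zero. Replacing each variable $x$ by $t^{\omega(x)}x$, for a new indeterminate $t$, preserves the rank: it rescales rows and columns and applies a field automorphism. We obtain $M_\xi(\mathrm{in}_\omega f)$ by dividing by the highest power of $t$ and substituting $t^{-1}=0$. ∎

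We use one concentration bound.

**Fact 3.3 ([10]).** *Let $Z_1,\dots,Z_m$ be $\{0,1\}$-valued functions of independent random variables, each of which influences at most $a$ of the $Z_j$. If $\Pr[Z_j=1]\ge p$ for all $j$, then $\Pr[\sum_jZ_j\le(p-\delta)m]\le e^{-2\delta^2m/a}$ for every $\delta>0$.*

### 3.2 Generalized Dominating Sets

We use the terminology of [8]. Vertices in $S$ are *selected*. In a graph with a set $U$ of *portals*, a *partial solution* is a set $S$ that satisfies the constraints of all vertices outside $U$. It gives a portal with $j$ selected neighbors the *state* $\sigma_j$ if the portal is selected, and $\rho_j$ otherwise. Let

$$\mathbb A=\{\sigma_0,\dots,\sigma_{s_{\rm top}},\rho_0,\dots,\rho_{r_{\rm top}}\}.$$

For a string $x\in\mathbb A^U$, let $\tau(x)\in\{0,1\}^U$ mark its selected positions, and let $w(x)\in\mathbb N^U$ list its indices.

*Proof of Proposition 1.4(1).* Take a nice tree decomposition. For each node and each string of states on its bag, consider the sum of $\prod x_v$ over the partial solutions with this string. The product ranges over the selected vertices that are already forgotten. For a cofinite set, all counts from the top value on are merged into one state.

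By [8], only $O(c_{\sigma,\rho}^k)$ of these polynomials are non-zero at each node. The usual recurrences are linear at introduce nodes and bilinear at join nodes. At the node that forgets $v$, they are bilinear in the child's list and a new leaf with list $(1,x_v)$. Adding leaves with empty parts makes the tree binary. ∎

## 4 Lower Bounds for Polynomials of Large Capacity

The goal of this section is the following result.

**Theorem 4.1.** *Let $\kappa,d\ge1$ and $m\ge512\kappa^2$ be integers, and let $N=384\kappa^4(6m)^d$. Suppose that $f$ has capacity $\kappa+1$ on $N$ data variables. If $f$ has a $(W,F,d)$-program with $W\le2^{\kappa-1}$, then*

$$(FW)^d\ge2^{m/(512\kappa)}.$$

For the rest of the section, put $B=64\kappa^3$ and $\ell=6\kappa B=384\kappa^4$. The *size* of a set of variables is the number of data variables in it.

### 4.1 Structural Insights into Programs

**Definition 4.2.** A polynomial in $\mathbb K[V]$ is *separable* if there are disjoint *pieces* $A_1,\dots,A_m\subseteq V$, each of size at least $\ell$, with the following property. For every $J\subseteq[m]$, the polynomial is a sum of at most $W^{2|J|}$ products $f_1f_2$ with $f_1\in\mathbb K[A_J]$ and $f_2\in\mathbb K[V\setminus A_J]$, where $A_J=\bigcup_{j\in J}A_j$.

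**Lemma 4.3.** *If $V$ has size at least $\ell(6m)^d$, then every polynomial with a $(W,F,d)$-program over $V$ is a sum of at most $(FW)^d$ separable polynomials.*

*Proof.* We use induction on $d$. The case $d=0$ is vacuous because $\ell>1$. For $d\ge1$, put $\theta=\ell(6m)^{d-1}$ and consider one of the top gates. It suffices to write its output as a sum of at most $W(FW)^{d-1}$ separable polynomials.

Suppose first that the part $V'$ of some leaf has size at least $\theta$. The output is $\sum_if_ih_i$, where the $f_i$ are the at most $W$ inputs at this leaf and $h_i\in\mathbb K[V\setminus V']$. Apply the induction hypothesis to each $f_i$. Multiplication by $h_i$ preserves separability, so we are done.

Now suppose that all parts have size less than $\theta$. We show that the output itself is separable. Let $V_t$ be the union of the parts below a node $t$, and call $t$ *heavy* if $V_t$ has size at least $\theta$. The root is heavy, and no leaf is heavy. Let $\lambda$ be the number of heavy nodes without a heavy child. Their sets $V_t$ are disjoint and have size less than $2\theta$. If $\lambda\ge m$, we take $m$ of these sets as the pieces.

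Otherwise, consider the nodes with exactly one heavy child. They form at most $2\lambda-1$ maximal vertical paths. Each such node has a light child of size less than $\theta$, and these light children have total size more than $(6m-2\lambda)\theta$. Cut each path greedily into segments whose light children have total size in $[\theta,2\theta)$. This leaves size less than $\theta$ unused on each path, so there are more than $(6m-4\lambda)/2>m$ segments. A segment defines the piece $V_t\setminus V_{t'}$, where $t$ is its top node and $t'$ is the heavy child of its bottom node.

In both cases, expand the output as a sum over all choices of one list index at each node. Each summand is a product of coefficients and inputs. Given $J$, fix the indices at the at most $2|J|$ nodes $t,t'$ that delimit the pieces in $J$. The sum over the other indices then splits into one factor for each of these pieces and one factor for the rest of the tree. There are at most $W^{2|J|}$ ways to fix the indices. ∎

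### 4.2 A Random Pattern

Divide the $N$ positions, in order, into a *head* of length $\kappa$, *slots* of length $2\kappa$, and a *tail* of length $\kappa$. Set $\xi=1$ on the head. Then treat the slots independently as follows.

- With probability $p=1/(2B)$, the slot is a *jump*. All its entries are $-1$ if the current prefix sum is $\kappa$, and $+1$ if that sum is $-\kappa$.
- Otherwise, choose a uniformly random pair of positions in the slot. Give them the values $(1,-1)$ or $(-1,1)$ with equal probability, and give the other positions the value $0$.

Finally, give the tail the constant sign that makes the total zero. All prefix sums lie in $[-\kappa-1,\kappa+1]$.

**Lemma 4.4.** *Let $A_1,\dots,A_m$ be disjoint sets of size at least $\ell$. With probability at least $1-2e^{-m/(256\kappa)}$, there is a set $J\subseteq[m]$ with*

$$|J|\ge m/128\qquad\text{and}\qquad|\xi(A_J)|\ge2\kappa|J|-2\kappa.$$

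*Proof.* We reveal $\xi$ in two stages. The first stage reveals which slots are jumps and which pairs are chosen in the other slots. The second reveals the signs on these pairs.

A set *splits* a slot or a pair if it contains some but not all of its positions. After the first stage, call $A_j$ *promising* if

- (a) it splits at least $16\kappa^2$ chosen pairs, or
- (b) it splits no jump and contains an odd number of jumps.

We claim that each $A_j$ is promising with probability at least $1/8$.

Suppose that $A_j$ splits at least $B$ slots. If it contains $a$ positions of such a slot, then it splits a chosen pair there with probability

$$(1-p)\,a(2\kappa-a)\Big/\binom{2\kappa}{2}\ge\frac1{2\kappa}.$$

These events are independent, and their expected number is at least $32\kappa^2$. By Chebyshev's inequality, (a) fails with probability at most $4/(32\kappa^2)\le1/8$.

Suppose instead that $A_j$ splits fewer than $B$ slots. Then it contains $q\ge(\ell-2\kappa-2\kappa B)/(2\kappa)\ge B$ entire slots. With probability at least $1-pB=1/2$, no split slot is a jump. Independently, the number of jumps inside $A_j$ is odd with probability

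$$\tfrac12\bigl(1-(1-2p)^q\bigr)\ge\tfrac12(1-e^{-1})>\tfrac14 .$$

This proves the claim.

Whether $A_j$ is promising depends only on the slots that it meets, and each slot meets at most $2\kappa$ of the sets. By Fact 3.3, more than $m/16$ sets are promising, except with probability $e^{-m/(256\kappa)}$. Condition on such an outcome of the first stage. This fixes the signs of all jumps.

The sum of $\xi$ over the positions of $A_j$ that lie in slots is now $a_j+R_j$. Here $a_j$ is fixed, and $R_j$ is a sum of independent uniform signs, one for each chosen pair that $A_j$ splits. For a promising set we have

$$\Pr\bigl[\,|a_j+R_j|\ge2\kappa\,\bigr]\ge\tfrac12. \tag{4.1}$$

Indeed, in case (a), $R_j$ takes each value with probability at most $(16\kappa^2)^{-1/2}=1/(4\kappa)$. Its values all have the same parity, so at most $2\kappa$ of them give $|a_j+R_j|<2\kappa$. In case (b), $a_j$ is an odd multiple of $2\kappa$, and $R_j$ is symmetric.

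Each random sign influences at most two sets. By Fact 3.3, the event in (4.1) holds for more than $m/64$ sets, except with probability $e^{-m/256}$. For at least half of these sets, the sums $a_j+R_j$ have the same sign. Let $J$ be the set of their indices. The head and the tail together change $\xi(A_J)$ by at most $2\kappa$. ∎

### 4.3 Bounding the Rank

*Proof of Theorem 4.1.* Suppose that $(FW)^d<2^{m/(512\kappa)}$. By Lemma 4.3, $f$ is a sum of fewer than $2^{m/(512\kappa)}$ separable polynomials. Since

$$2^{m/(512\kappa)}\cdot2e^{-m/(256\kappa)}<1,$$

some pattern $\xi$ satisfies the conclusion of Lemma 4.4 for the pieces of all these polynomials simultaneously. By Definition 4.2, Fact 3.2(1), and $W\le2^{\kappa-1}$, the matrix of each of them has rank at most

$$W^{2|J|}\,2^{\nu(\xi)-2\kappa|J|+2\kappa}\le2^{\nu(\xi)-2|J|+2\kappa}\le2^{\nu(\xi)-m/64+2\kappa}.$$

Since $2\kappa\le m/256$, adding these ranks gives

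$$\operatorname{rank}M_\xi(f)\le2^{\nu(\xi)+m/512-m/64+m/256}<2^{\nu(\xi)}.$$

This contradicts the capacity of $f$. ∎

## 5 Graphs of Large Capacity

Fix a non-trivial pair, and write $c=c_{\sigma,\rho}$. We distinguish three cases:

- (I) $\rho\ne\mathbb N$;
- (II) $\rho=\mathbb N$ and $\sigma$ is finite;
- (III) $\rho=\mathbb N$ and $\sigma$ is cofinite. Here $s_{\rm top}\ge1$ and $c=s_{\rm top}+2$.

Put $r=\max\{r_{\rm top},1\}\in\rho$. Put $s=s_{\rm top}$ if $\sigma$ is finite, and $s=s_{\rm top}+1$ otherwise. Then $s\in\sigma$, and $s\ge1$ unless $\sigma=\{0\}$.

### 5.1 Removing Relations

An *instance* is a graph together with pins and relations. A *pin* prescribes whether a given vertex is selected. A *relation* consists of a *scope* $X$ of vertices and a family $R\subseteq2^X$. A *solution* is a $(\sigma,\rho)$-set $S$ that respects the pins and satisfies $S\cap X\in R$ for every relation.

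In case (III), a *pad* is a clique of $s_{\rm top}+1$ vertices that are pinned to be selected. A vertex adjacent to an entire pad is *padded*. Padded vertices and the vertices of pads satisfy their constraints regardless of their other neighbors. In this case, we require every vertex of a scope to be padded.

A *switch* is an instance with exactly two solutions, which differ on a distinguished vertex called the *handle*. In case (III), we take a padded vertex with its pad. In the other cases, we take two sets $Q_0,Q_1$, each inducing $r$ disjoint copies of $K_{s+1}$, and join them by an $r$-regular bipartite graph. Both sets are $(\sigma,\rho)$-sets. We add the relation $\{Q_0,Q_1\}$ and choose the handle in $Q_1$.

**Lemma 5.1.** *Consider an instance that has a solution and whose scopes have bounded size. Suppose that it has a path decomposition of width $k$ in which each scope lies in a bag. By adding $O(1)$ vertices per relation, we can construct a graph $G$ of pathwidth $k+O(1)$ with the following property. A sequence of initial forms reduces $P_G$ to a sum that contains exactly one extension of each solution, and no other monomial.*

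*Proof.* All pins, including those added below, are enforced by a first initial form. It gives reward $1$ to the vertices that must be selected and $-1$ to those that must not.

*Cases (I) and (III).* A *checker* for a vertex set $X$ is a new vertex $u$ adjacent to all of $X$, set up as follows.

- In case (I), $u$ is pinned to be unselected. It is also adjacent to one vertex in each of $r-1$ new copies of $K_{s+1}$, which are pinned to be selected.
- In case (III), $u$ is pinned to be selected. It is also adjacent to $s_{\rm top}-1$ vertices of a new pad.

The checker does not affect the constraints of $X$, because it is unselected in case (I) and $X$ is padded in case (III). Its own constraint holds if $|S\cap X|=1$. That constraint implies $|S\cap X|\le1$ if $\rho$ is finite, and $|S\cap X|\ge1$ otherwise.

Give each vertex a reward equal to the number of checked sets that contain it, negated if $\rho$ is infinite. The resulting initial form keeps exactly the sets with $|S\cap X|=1$ for all checkers, provided that such a set exists.

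To realize a relation $(X,R)$, add a switch with handle $z_T$ for each $T\in R$. In case (I), we enforce the relation of such a switch by checkers for all pairs consisting of a vertex of $Q_0$ and a vertex of $Q_1$. Add a checker for $\{z_T:T\in R\}$. For each $v\in X$, add a checker for $\{v\}\cup\{z_T:v\notin T\}$. Together, these say that exactly one $z_T$ is selected and that $S\cap X=T$. Every solution therefore has a unique extension, and the proviso above is met.

*Case (II).* For a relation $(X,R)$, add a clique $Q$ consisting of groups $Q_T$ of size $s+1$, one for each $T\in R$. Join $Q_T$ to $X\setminus T$. Let $C=(s+1)|X|+1$. Give reward $s+1$ to each vertex of $X$, and reward $C-|T|$ to each vertex of $Q_T$.

A $(\sigma,\rho)$-set $S$ contains at most $s+1$ vertices of $Q$. If it contains fewer, its reward is less than $(s+1)C$. If it contains $s+1$, then none of them has a selected neighbor in $X$. Hence $S\cap X\subseteq T$ whenever $S$ meets $Q_T$. The reward is then at most $(s+1)C$, with equality exactly when $S\cap Q=Q_T$ and $S\cap X=T$ for some $T\in R$. In that event, no selected vertex of $X$ gains a selected neighbor, and unselected vertices are unconstrained. Adding the rewards of all relations gives the desired initial form.

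In all cases, each gadget has bounded size and attaches only to its scope. We place it in a separate copy of a bag that contains the scope. ∎

### 5.2 Transmitting Information through a Separator

Let $\mu\ge0$ be the greatest common divisor of all differences between two elements of $\sigma$ and between two elements of $\rho$. Congruence modulo $0$ means equality. The pair is $m$-structured exactly when $m$ divides $\mu$.

**Lemma 5.2.** *Let $x^1,\dots,x^p\in\mathbb A^U$. Suppose that for all $i,j$,*

$$\tau(x^i)\cdot w(x^j)\equiv\tau(x^j)\cdot w(x^i)\pmod\mu\qquad\text{and}\qquad\tau(x^i)\cdot w(x^i)\equiv0\pmod2 .$$

*Then there is a graph with an independent set $U$ of portals and partial solutions $S_1,\dots,S_p$, such that $S_i$ gives the portals the states $x^i$. Moreover, the sets $S_i\setminus U$ are distinct.*

*Proof.* Each vertex $v$ receives a *type*, which is the set of indices $i$ with $v\in S_i$. It also receives *targets* $\delta_1(v),\dots,\delta_p(v)$, and we add edges until $|N(v)\cap S_i|=\delta_i(v)$ for all $i$.

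For portals, the strings prescribe the types and the targets. For any other vertex, $\delta_i(v)$ lies in $\sigma$ if $v\in S_i$, and in $\rho$ otherwise. Unless stated otherwise, it has the *standard* value $s$ or $r$, respectively. A *plain vertex of class $i$* has type $\{i\}$ and standard targets.

For the vertices created so far, define

$$E_{ij}=\sum_{v\in S_i}\delta_j(v),\qquad n_i=|S_i\setminus U|,\qquad D_{ij}=E_{ij}-E_{ji}-r(n_i-n_j).$$

Initially, all $D_{ij}$ are multiples of $\mu$. Adding a vertex with standard targets does not change $D$.

*Step 1: making $D$ zero.* For $i\ne j$, we have two operations.

- Add a vertex of type $\{i\}$ with $\delta_j=r'$, for some $r'\in\rho$. This adds $r'-r$ to $D_{ij}$.
- Add two vertices, of types $\{i,j\}$ and $\{j\}$, both with $\delta_j=s'$, for some $s'\in\sigma$. This adds $s'-s$ to $D_{ij}$.

Each operation changes only $D_{ij}$ and $D_{ji}=-D_{ij}$. Exchanging $i$ and $j$ gives the opposite change. The available changes generate $\mu\mathbb Z$, so we can reach $D=0$. Non-standard values of $\delta_i$ within $S_i\setminus U$ are added in equal pairs, so $E_{ii}\equiv sn_i\pmod2$.

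*Step 2: serving the existing vertices.* For each existing vertex $v$ and each $i$, attach $\delta_i(v)$ new plain vertices of class $i$ to $v$. This meets all targets of $v$. No target of a new vertex is exceeded. Indeed, $r\ge1$; and if $v\in S_i$ has $\delta_i(v)\ge1$, then $\sigma\ne\{0\}$ and so $s\ge1$.

*Step 3: serving the plain vertices.* Add isolated plain vertices until all $n_i$ equal one large even number. Now $E$ is symmetric and has an even diagonal. The same holds for the matrix that counts the ordered adjacent pairs in $S_i\times S_j$. Hence it holds for the difference of these two matrices, whose $(i,j)$ entry is the total remaining demand of class $i$ for neighbors in class $j$.

We can therefore meet the remaining demands by a bipartite multigraph between each two classes and a multigraph inside each class. Their degrees are at most $\max\{r,s\}$. Each of them has as many edges as we like, except that the multigraphs inside the classes are empty when $s=0$.

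Suppose that one of them has a loop or a repeated edge $uv$. Choose an edge $u'v'$ of the same multigraph with no endpoint in $N[u]\cup N[v]$. Replace the two edges by $uv'$ and $u'v$, respecting the sides in the bipartite case. This preserves the degrees and decreases the number of loops plus surplus parallel edges. Repeating it gives a simple graph.

Finally, the plain vertices distinguish the sets $S_i\setminus U$. ∎

**Definition 5.3 (wire).** A *wire* is an instance whose vertices are partitioned into a left side, a set $U$ of portals, and a right side. No edge or scope meets both sides. Each side has a set of *terminals*, which must be padded in case (III). Each vertex has a weight in an extension field of $\mathbb K$.

Let $\alpha$ and $\beta$ be sets of left and right terminals. The entry $\mathbf T[\alpha,\beta]$ of the *transfer matrix* sums the products of the weights of the selected vertices, over all solutions whose selected terminals are $\alpha\cup\beta$.

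The wire *carries $h$ bits* if there are sets $\alpha_a,\beta_a$, for $a\in\{0,1\}^h$, such that the matrix $\mathbf T_0[a,a']=\mathbf T[\alpha_a,\beta_{a'}]$ is invertible. It carries them *exactly* if, in addition, all weights are $1$ and the number of solutions for $\alpha_a\cup\beta_{a'}$ is one for $a=a'$ and zero otherwise.

**Lemma 5.4.** *For every $0<\varepsilon<1$, there is a wire with $g\ge1$ portals that carries $h$ bits, where $2^h\ge(c-\varepsilon)^g$. Under the additional assumptions of Theorem 1.5, it carries them exactly.*

*Proof.* We use the following observation twice.

> $(\ast)$ If $\eta(j)=a\ne0$ for all $j\ge t$, and $\eta(t-1)\ne a$ or $t=0$, then the matrix $(\eta(j+j'))_{0\le j,j'\le t}$ is invertible.

To see this, subtract the last row from the others. The last column becomes zero except for its final entry $a$. The upper left $t\times t$ block becomes triangular with respect to its antidiagonal, whose entries are $\eta(t-1)-a$.

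*Cases (I) and (II).* Choose an alphabet $\mathbb A'\subseteq\mathbb A$ of size $c$ according to the three cases of Definition 1.1:

- all states (here $\mu=1$);
- all states with an even index (here $\mu=2$);
- all $\sigma$-states or all $\rho$-states, whichever are more numerous.

Call $\sigma_j$ and $\sigma_{j'}$ *compatible* if $j+j'\in\sigma$, and likewise for $\rho$. A $\sigma$-state and a $\rho$-state are never compatible. The compatibility matrix $H$ on $\mathbb A'$ is invertible. Indeed, the block of a finite set is triangular with respect to an antidiagonal of ones, and $(\ast)$ applies to the block of a cofinite set.

Group the strings of length $g_0$ over $\mathbb A'$ by three numbers: the number of selected positions, the index sum on the selected positions, and the index sum on the unselected positions. There are $g_0^{O(1)}$ groups, and $H^{\otimes g_0}$ has rank $c^{g_0}$. Hence some two groups $L_0,L_0'$ span a submatrix of rank at least $c^{g_0}/g_0^{O(1)}$.

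Under the additional assumptions, we choose the two groups explicitly. Let $L_0$ be the largest group. Obtain $L_0'$ from it by replacing $\sigma_j$ with $\sigma_{s_{\rm top}-j}$ and $\rho_j$ with $\rho_{r_{\rm top}-j}$. For a finite set, compatible indices sum to at most the top value. For a simple cofinite set, they sum to at least the top value. The fixed totals force equality at every position, so the submatrix is a permutation matrix.

Let $L=L_0\times L_0$ and $L'=L_0'\times L_0'$, viewed as sets of strings on $g=2g_0$ portals. Both satisfy the hypotheses of Lemma 5.2. The parity condition holds because the two halves of a string have equal index sums on their selected positions. The congruence is trivial for the first alphabet, and both of its sides are even for the second. For the third alphabet, both sides are zero or both equal the common total index sum.

Apply Lemma 5.2 to $L$ and to $L'$, and identify the two portal sets. On each side together with $U$, add a relation that allows exactly the partial solutions given by the lemma. Let all non-portal vertices be terminals, and let all weights be $1$. A left and a right partial solution form a solution exactly when their strings are compatible at every position. Thus $\mathbf T$ has rank at least $c^g/g^{O(1)}$, which suffices for large $g$. Under the additional assumptions, the wire carries its bits exactly.

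*Case (III).* Write $t=s_{\rm top}$, and start with a single portal $v$. On the left, create padded terminals $u_0,\dots,u_t$, and join $u_1,\dots,u_t$ to $v$. Add a vertex $z$ adjacent to $v$, to $u_0$, and to $t-1$ vertices of a pad. If $z$ is selected, its constraint holds exactly when $v$ or $u_0$ is selected. Give $z$ a weight $\lambda\notin\{0,-1\}$, and give all other vertices weight $1$. The right side is a mirror image.

Let $(a,j)$ denote the selection of $u_1,\dots,u_j$, together with $u_0$ if $a=1$. Let $\chi$ be the indicator function of $\sigma$. Distinguishing whether $v$ is selected gives

$$\mathbf T[(a,j),(a',j')]=(1+\lambda)^{a+a'}+\eta(j+j'),\qquad\eta(i)=\chi(i)+2\lambda\chi(i+1)+\lambda^2\chi(i+2).$$

We have $\eta(i)=(1+\lambda)^2$ for $i\ge t$, and $\eta(t-1)=(1+\lambda)^2-1$. So $(\ast)$ applies to $\eta$.

Consider the rows and columns $(0,0),\dots,(0,t),(1,0)$. Subtracting row $(0,0)$ from row $(1,0)$ leaves the entries $\lambda(1+\lambda)^{a'}$. Use this row to remove the term $(1+\lambda)^{a'}$ from the other rows, and then subtract column $(0,0)$ from column $(1,0)$. The determinant is now seen to be $\lambda^2\det(\eta(j+j'))\ne0$. Hence $\mathbf T$ has rank at least $t+2=c$. Taking $g$ disjoint copies gives rank at least $c^g$. ∎

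### 5.3 Lower Bounds for Generalized Dominating Set Problems

**Lemma 5.5.** *Fix a wire with $g$ portals that carries $h$ bits. For all $b\ge1$ and $N\ge2$, there is a graph $G$ with $O(bN)$ vertices and pathwidth at most $bg+O(1)$ such that $P_G$ has capacity $bh$ on $N$ of its variables. If the wire carries its bits exactly, then the same holds for every polynomial with the support of $P_G$.*

*Proof.* Create $N$ switches, and let the data variables $y_1,\dots,y_N$ be those of their handles. For $j\in[b]$ and $i\in[N-1]$, create a copy $\mathcal W_{j,i}$ of the wire. We call the copies with first index $j$ the $j$-th *chain*.

For $j\in[b]$ and $i\in[N]$, let $X_{j,i}$ consist of the $i$-th handle, the right terminals of $\mathcal W_{j,i-1}$, and the left terminals of $\mathcal W_{j,i}$. Here and below, wires that do not exist are omitted. For every $T\subseteq X_{j,i}$, add a switch with handle $z_{j,i,T}$. Add one relation stating that $z_{j,i,T}$ is selected exactly when $S\cap X_{j,i}=T$. The instance has a solution because each wire has one.

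Use one bag for each pair $(i,j)$, in lexicographic order. This bag contains

- the portals of $\mathcal W_{j',i}$ for $j'\le j$, and of $\mathcal W_{j',i-1}$ for $j'\ge j$;
- the right side of $\mathcal W_{j,i-1}$ and the left side of $\mathcal W_{j,i}$;
- the switch of $y_i$ and the switches of the $z_{j,i,T}$.

This is a path decomposition of width $bg+O(1)$ in which every scope lies in a bag. Let $G$ be the graph given by Lemma 5.1.

Let $\xi$ be a pattern whose prefix sums lie in $[-bh,bh]$. Scan its non-zero positions from left to right. Match each of them to an earlier unmatched position of the opposite sign, if there is one. At any time, the unmatched positions have a common sign, so their number is the absolute value of the prefix sum. In the end, all non-zero positions are matched.

Give each chain $h$ memory cells. At most $bh$ pairs are open at any time. We can therefore assign a cell to each pair $i<i'$ so that pairs sharing a cell span disjoint intervals.

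Each chain starts with the all-zero memory and behaves as follows when it reads the bit $\delta$ at position $i$.

- If $i$ opens a pair assigned to one of its cells, it writes $\delta$ into that cell.
- If $i$ closes such a pair, it rejects unless that cell contains $\delta$.
- Otherwise, it does nothing.

Let $\psi_{j,i}(a,\delta,a')\in\{0,1\}$ indicate that this step takes memory $a$ to memory $a'$ without rejecting.

Take the initial forms of Lemma 5.1. Suppose that $T$ consists of $\beta_a$, of $\alpha_{a'}$, and of the $i$-th handle if $\delta=1$. For $z_{j,i,T}$, substitute

$$\sum_{a''}\mathbf T_0^{-1}[a,a'']\,\psi_{j,i}(a'',\delta,a').$$

At $i=1$ there is no incoming wire, and we use $\psi_{j,1}(0,\delta,a')$. At $i=N$ there is no outgoing wire, and we also sum over $a'$. Substitute $0$ for all other $z_{j,i,T}$. Substitute the given weights for the vertices of the wires, and $1$ for all remaining non-data variables.

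In the sum over all solutions, each factor $\mathbf T_0^{-1}$ cancels the transfer matrix of the preceding wire. The result is thus the generating polynomial of the bit strings that all chains accept:

$$\prod_{\text{pairs }i<i'}(1+y_iy_{i'})\prod_{i:\,\xi_i=0}(1+y_i).$$

Its matrix $M_\xi$ is a non-zero multiple of a permutation matrix. By Fact 3.2(2), $M_\xi(P_G)$ is invertible.

Now suppose that the wire carries its bits exactly, so that $\mathbf T_0$ is the identity. Start from any polynomial with the support of $P_G$. Take the same initial forms, and perform only the substitutions by $0$. The surviving monomials correspond to the accepted bit strings. Hence $M_\xi$ has exactly one non-zero entry in each row and each column, and it is again invertible. ∎

*Proof of Theorem 1.5.* Take the wire of Lemma 5.4 for $\varepsilon/2$. Apply Lemma 5.5 with the largest $b$ for which its pathwidth bound is at most $k$, so that $bg=k-O(1)$. Put $\kappa=bh-1$. Then $\kappa=O(k)$, and $2^{\kappa-1}\ge(c-\varepsilon)^k$ for large $k$.

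Let $m=\lfloor N^{1/d}/k^5\rfloor\ge k^5$. For large $k$, we have $m\ge512\kappa^2$ and $384\kappa^4(6m)^d\le N$. Thus Theorem 4.1 applies to a sublist of the data variables. If $W\le(c-\varepsilon)^k$, it gives

$$\log_2F\ge\frac{m}{512\kappa d}-\kappa\ge\frac{N^{1/d}}{k^8},$$

where we use $d\le k$ and $N^{1/d}\ge k^{10}$. The statement about supports follows from the exact versions of Lemmas 5.4 and 5.5. ∎

*Proof of Corollary 1.6.* We may assume $\varepsilon<1$. Apply Theorem 1.5 with $\varepsilon/2$ and $N=\lceil2^{\delta k}\rceil$, for a small constant $\delta>0$. For large $k$, we have $2^{\delta k}\le n\le2^{2\delta k}$. If $\delta$ is small enough, the assumed width is at most $(c-\varepsilon/2)^k$. The assumed depth is $o(k/\log k)$, so $N\ge k^{10d}$. The assumed fan-in is $2^{O(k)}<2^{k^2}$, a contradiction. ∎

*Proof of Theorem 1.7.* Repeat the construction of Lemma 5.5 with Boolean variables in place of vertices. A switch is an unconstrained variable. A wire consists of a left terminal, a portal, and a right terminal, with two equality relations. It carries one bit exactly.

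In place of Lemma 5.1, express each relation by a 3-CNF formula of constant size whose auxiliary variables are uniquely determined. This gives primal pathwidth $b+O(1)$ and capacity $b$. The calculation in the proof of Theorem 1.5 applies with $\kappa=b-1=k-O(1)$. ∎

## 6 Faster Programs for Graphs of Bounded Degree

We finish by checking that the model contains the new technique. The method is due to [18]; see [3, 6] for accounts of it. We give a qualitative version in our notation. None of our lower bounds depends on this section.

*Proof of Proposition 1.4(2).* Replace each edge by two opposite arcs. For $z\in\{0,1\}^{V(G)}$, let $\hat z$ be the vector on the arcs with $\hat z_{(u,v)}=z_u$. Let $\varphi_v$ be the multilinear polynomial in $z_v$ and the values on the arcs entering $v$ that, on Boolean inputs, equals $x_v^{z_v}$ if the constraint of $v$ holds and $0$ otherwise. For a square matrix $A$ indexed by the arcs, put

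$$Z(A)=\sum_z\prod_v\varphi_v\bigl(z_v,((A\hat z)_e)_{e\text{ enters }v}\bigr).$$

Then $Z(I)=P_G$.

*Splitting the identity.* Let $a=\lceil2/\varepsilon\rceil+1$, let $Q$ be a large constant, and let $R=\lceil Q^{2/3}\rceil$. Label the vertices randomly by elements of $[a]^Q$. By Chebyshev's inequality, some labeling has two properties. First, each value occurs at most $2n/a$ times in each coordinate. Second, all but $o(n)$ arcs can be grouped into *bundles*, each containing one arc for every ordered pair of labels.

On a bundle, let $\pi_j$ be the permutation matrix that exchanges the $j$-th coordinates of the two labels. Write $\pi_J=\prod_{j\in J}\pi_j$. The $\pi_j$ have a common orthogonal eigenbasis, whose vectors have at most $2^Q$ non-zero entries, all equal to $\pm1$. For a uniformly random basis vector, the number $i$ of indices $j$ with eigenvalue $-1$ has distribution $\mathrm{Bin}(Q,\frac{a-1}{2a})$.

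The matrix $\pi_{[Q]}$ acts on such a vector as $(-1)^i$. Interpolate this function by a polynomial of degree at most $R$ on $R+1$ consecutive integers around the mean. Evaluate the polynomial at $\sum_j(I-\pi_j)/2$, and multiply by $\pi_{[Q]}$. We obtain

$$I=\sum_{|J|\le R}\gamma_J\,\pi_{[Q]\setminus J}+E .$$

The matrix $E$ is diagonal in the eigenbasis. By Hoeffding's inequality, it vanishes on all but an $e^{-\Omega(Q^{1/3})}$ fraction of the basis. Use this identity on every bundle, and let $E$ be the identity on the remaining arcs. Then $E\hat z$ is determined by $(\Delta e^{-\Omega(Q^{1/3})}+o(1))n$ *measurements*. These are integer linear forms in $z$ with values in $[-2^Q,2^Q]$.

*Choosing a coordinate.* Multiply the term for $J$ by $\prod_{j\in J}\zeta_j$, where the $\zeta_j$ are new variables, and call the resulting matrix $A(\zeta)$. The polynomial $Z(A(\zeta))$ has degree at most $R\Delta n$ in $\zeta$, and $P_G$ is the sum of its coefficients. In each monomial, some $\zeta_j$ has an exponent $q\le R\Delta n/Q$. By interpolation, $P_G$ is therefore a linear combination of $n^{O(Q)}$ expressions of the form

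$$[\zeta_j^q]\;Z(A_0+\zeta_jA_1+E),$$

in which the other $\zeta$-variables are fixed and $A_0$ collects the terms with $j\notin J$. All these terms contain $\pi_j$. Hence, for an arc $e$ entering $v$, the value $(A_0\hat z)_e$ depends only on vertices whose $j$-th label coordinate equals that of $v$.

*Factorizing.* Expand such an expression in three steps.

1. Sum over the sets of $q$ arcs that use the summand $\zeta_jA_1$, differentiating the $\varphi_v$ accordingly.
2. Expand the product of the corresponding $q$ linear forms into multilinear monomials in $z$.
3. Sum over all values of the measurements. By Vandermonde interpolation, the indicator that a measurement $M(z)$ has a given value is a linear combination of the functions $t^{M(z)}$, for $t\in[2^{Q+1}+1]$. Each of these is a product over the vertices.

In every resulting term, the sum over $z$ factorizes over the $a$ classes of the $j$-th coordinate. Each factor is a multilinear polynomial in at most $2n/a$ of the variables $x_v$. By listing its monomials, we obtain a gate of width at most $2^{\varepsilon n}$ for the term. The number of terms is at most

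$$n^{O(Q)}\binom{\Delta n}{\le R\Delta n/Q}^{2}\,2^{O(Q)\,(\Delta e^{-\Omega(Q^{1/3})}+o(1))\,n}.$$

This is at most $2^{\varepsilon n}$ when $Q$, and then $n$, are large enough. ∎

## 7 Conclusion

For every non-trivial pair of finite or cofinite sets, $c_{\sigma,\rho}$ is the optimal base for programs of depth $o(\log n/\log\log n)$, over every field and without any hypothesis. Sums over many decompositions beat dynamic programming on bounded-degree expanders. On our graphs, which have $k^{O(1)}$ vertices for constant depth, they cannot lower the base. An algorithm that refutes the Primal Pathwidth SETH must therefore leave this model.

Theorem 4.1 applies to other problems as soon as suitable wires and relations are available, and connectivity problems are natural candidates. Raising the depth bound to $O(\log n)$ appears much harder. By the depth reduction of [20], it would imply superpolynomial lower bounds for all syntactically multilinear circuits.

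For a general fixed cofinite pair, we do not determine the optimal base of the decision problem. There, changing the coefficients of the solutions can lower the rank of a wire, and representative sets [8] provide algorithms outside our model.
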